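\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Fan}{\mathcal F}
\newcommand{\lk}{\mathrm{lk}}

\title{Linking numbers and the shape of the Thurston norm ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which smooth fans arise from Thurston norms of links in
homology spheres with prescribed linking numbers. On each such fan, every
sufficiently convex norm of the correct parity is realized exactly by a
hyperbolic link.
\end{abstract}

\maketitle

\section{Introduction}

The Thurston norm~\cite{Thurston} measures the least complexity of a surface
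dual to a cohomology class of a three-manifold. Its dual unit ball is an
integral polytope whose vertices satisfy a parity condition. Thurston showed
that in dimension two there are no other restrictions, and the realization
problem asks what happens in higher dimensions. Families of examples have
since been obtained from intersection norms on surfaces~\cite{CD,Sane}, from
manifolds of tunnel number one~\cite{PSV}, and from graph
manifolds~\cite{Cigna}. We consider the problem for links with any number of
components. Here the linking numbers impose a further restriction, and we
prove that for a large class of norms it is the only one.

Let $L=K_1\cup\dots\cup K_\ell$, with $\ell\geq 2$, be an oriented link in
an integral homology three-sphere, and let $M$ be its exterior. The word
\emph{link} always has this meaning below. Evaluation on the meridians
identifies $H^1(M;\R)$ with $\R^\ell$, so the Thurston norm is a seminorm
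$x_L$ on $\R^\ell$. The \emph{linking matrix} $\Lambda$ has entries
$\Lambda_{ij}=\lk(K_i,K_j)$ for $i\neq j$ and $\Lambda_{ii}=0$. Restriction
to the $i^{th}$ boundary torus is the map
$$r_i\colon\R^\ell\longrightarrow\R^2,\qquad
r_i(\alpha)=\bigl(\alpha_i,(\Lambda\alpha)_i\bigr).$$

A norm $x$ on $\R^\ell$ is \emph{rational} if its unit ball is a polytope
with rational vertices. The cones on the faces of the ball form the
\emph{fan} of $x$.

\begin{defn}
Let $\Lambda$ be a symmetric integer matrix with zero diagonal. A fan is
\emph{$\Lambda$-admissible} if $r_i(\sigma)\neq\R^2$ for every $i$ and every
cone $\sigma$. A norm $x$ has the \emph{parity of $\Lambda$} if for all
$\alpha\in\Z^\ell$ the number $x(\alpha)$ is an integer with
\begin{equation}\label{eq:Parity}
x(\alpha)\equiv\sum_{i=1}^\ell\bigl(\alpha_i+(\Lambda\alpha)_i\bigr)\pmod 2.
\end{equation}
\end{defn}

\begin{theorem}\label{thm:Necessary}
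If $L$ has linking matrix $\Lambda$ and $x_L$ is a norm, then $x_L$ has the
parity of $\Lambda$ and its fan is $\Lambda$-admissible.
\end{theorem}

The first assertion is Thurston's parity condition. The second is classical
for fibered faces, and follows in general from Agol's virtual fibering
theorem. Our main result is a converse.

We identify each ray of a fan with the primitive integer vector on it. The
fan is \emph{smooth} if the rays of each maximal cone form a basis of
$\Z^\ell$; equivalently, the dual unit ball is a Delzant polytope. For a
maximal cone $\sigma$, write $p_\sigma$ for the linear function which agrees
with $x$ on $\sigma$. The convexity of $x$ is measured by the positive number
$$\delta(x)=\min\{x(u)-p_\sigma(u)\mid
\text{$\sigma$ a maximal cone, $u$ a ray not in $\sigma$}\}.$$

\begin{theorem}\label{thm:Smooth}
Let $\Lambda$ be a symmetric integer $\ell\times\ell$ matrix with zero
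diagonal, and let $\Fan$ be the fan of a rational norm on $\R^\ell$. Suppose
that $\Fan$ is smooth. Then $\Fan$ is the fan of the Thurston norm of a link
with linking matrix $\Lambda$ if and only if it is $\Lambda$-admissible.

In that case there is a constant $C=C(\Fan,\Lambda)$ with the following
property. Every norm $x$ with fan $\Fan$ which has the parity of $\Lambda$
and satisfies $\delta(x)\geq C$ is equal to $x_L$ for a hyperbolic link $L$
with linking matrix $\Lambda$.
\end{theorem}

No rescaling or change of basis is involved. A norm with fan $\Fan$ is
specified by its values on the rays, and these values range over an open
polyhedral cone. The theorem decides realizability at every point of this
cone outside a bounded neighborhood of its walls.

\subsection{Fans which are not smooth}

For one family of linking matrices we can treat every rational norm, at the
price of rescaling. For $\ell$ even, let $\Lambda_H$ be the linking matrix of
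a split union of $\ell/2$ positive Hopf links.

\begin{theorem}\label{thm:Hopf}
A rational norm on $\R^\ell$ has a positive multiple which is the Thurston
norm of a link with linking matrix $\Lambda_H$ if and only if its fan is
$\Lambda_H$-admissible. The link can be taken to be hyperbolic.
\end{theorem}

\subsection{Some consequences}

The first two corollaries apply in particular to links in $S^3$.

\begin{cor}\label{cor:Faces}
Suppose that $x_L$ is a norm. Divide the components of $L$ into two sets, and
let $s$ be the rank of the matrix of linking numbers between the two sets.
Then the unit ball of $x_L$ has at least $2^s$ top-dimensional faces.
\end{cor}

\begin{cor}\label{cor:Forbidden}
For $\ell\geq4$, no positive multiple of $\max_i|\alpha_i|$ is the Thurston
norm of a link. For $\ell\geq 5$, no link has a Thurston norm which is
linearly isometric to
$$\max\{|\alpha_1|,\dots,|\alpha_\ell|,|\alpha_1+\alpha_2|\}.$$
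\end{cor}

For odd $\ell$, parity alone accounts for Corollary~\ref{cor:Forbidden}. For
even $\ell$ it does not, since twice either norm has the parity of
$\Lambda_H$. On the other hand, none of these restrictions survives
approximation.

\begin{cor}\label{cor:Dense}
For every $\Lambda$, the positive multiples of the Thurston norms of
hyperbolic links with linking matrix $\Lambda$ are dense in the space of all
norms on $\R^\ell$.
\end{cor}

\subsection{About the proof}

We choose one surface for each pair of opposite rays, and give it the
prescribed Euler characteristic. Convexity then gives $x_L\leq x$. The
difficulty is to prevent a cheaper surface from being assembled out of pieces
of the chosen ones.

To do this, we make the surfaces cross one another in the pattern of an
arrangement of walls in the $\ell$-torus, and we distribute their genus in
proportion to the areas of the pieces of the walls. Constant vector fields on
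the torus then bound the cost of any assembled surface from below. This use
of flows on a dual graph is related to the Eulerian coorientations of
Cossarini and Dehornoy~\cite{CD}. Surfaces which leave the union of the
chosen ones are excluded by regluing its complement along Heegaard surfaces
of high distance, using results of Hartshorn~\cite{Hartshorn} and
Scharlemann~\cite{Scharlemann}. Admissibility ensures that no complexity is
lost along the boundary tori.

Section~\ref{sec:Prelim} contains background, and Section~\ref{sec:Necessary}
proves Theorem~\ref{thm:Necessary}. The arrangement of walls is described in
Section~\ref{sec:Walls}, and the links are built in
Section~\ref{sec:Construction}. We study surfaces in their exteriors in
Section~\ref{sec:Surfaces}, and prove Theorems~\ref{thm:Smooth}
and~\ref{thm:Hopf} in Section~\ref{sec:Norm}. The corollaries are proved in
Section~\ref{sec:Examples}.

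\vskip.2cm
\noindent{\bf Further remarks.}
These results do not solve the realization problem in full. The construction
gives no control over the ambient homology sphere, and we do not claim that
it can be taken to be $S^3$. Norms with $\delta(x)$ small are not treated,
nor are non-smooth fans for general $\Lambda$.

\section{Preliminaries}\label{sec:Prelim}

Surfaces are compact, oriented and properly embedded. As usual, $\chi_-(F)$
is the sum of $\max(0,-\chi)$ over the components of $F$, and $x_L(\alpha)$
is the minimum of $\chi_-$ over the surfaces dual to an integral class
$\alpha$. Surgery on $F$ along a disk preserves its homology class and does
not increase $\chi_-$. A closed surface in a link exterior $M$ is zero in
$H_2(M,\partial M)$.

\subsection{Norms on a smooth fan}

\begin{lemma}\label{lemma:Round}
Let $y$ be a rational norm with smooth fan $\Fan$. For all large $t$ there is
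a norm $x_t$ with fan $\Fan$ and the parity of $\Lambda$, such that
$x_t/t\to y$ and $\delta(x_t)\to\infty$ as $t\to\infty$.
\end{lemma}

\begin{proof}
On each ray $u$ choose an integer $x_t(u)=x_t(-u)$ within distance one of
$ty(u)$ which satisfies~\eqref{eq:Parity}, and extend linearly over the
cones. As $\Fan$ is smooth, \eqref{eq:Parity} holds on all of $\Z^\ell$. We
have $x_t(u)-p_\sigma(u)\geq t\delta(y)-O(1)$ for each ray $u\notin\sigma$.
Once these numbers are positive, $x_t\geq p_\sigma$ everywhere, with equality
exactly on $\sigma$. Thus $x_t=\max_\sigma p_\sigma$ is a norm with fan
$\Fan$.
\end{proof}

\subsection{Manifolds without small surfaces}

A \emph{Torelli regluing} of a three-manifold $Q$ is obtained by cutting
along a Heegaard surface and regluing by a homeomorphism which acts trivially
on the homology of that surface. If $Q$ lies in a larger manifold, the
homology of the latter is unchanged.

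\begin{lemma}\label{lemma:Distance}
Let $Q$ be a compact, connected, oriented three-manifold whose boundary is
non-empty and contains no sphere, and let $B>0$. Then $Q$ has a Torelli
regluing which is irreducible, has incompressible boundary, and in which
every connected incompressible surface $F$ with $-B\leq\chi(F)\leq0$ is
boundary-parallel.
\end{lemma}

\begin{proof}
If a manifold with a Heegaard splitting of distance $d$ contains a connected
incompressible surface $F$ which is not boundary-parallel, then
$d\leq 2-\chi(F)$; see~\cite{Hartshorn} for closed surfaces
and~\cite[Section~3]{Scharlemann} in general. If $d\geq2$, the manifold is
irreducible with incompressible boundary~\cite{CG}. So it suffices to make
$d$ large.

Choose a Heegaard surface $\Sigma$ of genus at least three which compresses
to both sides. Let $Z\subset\mathcal{PML}(\Sigma)$ be the closure of the
union of the two disk sets. Each disk set lies in that of a handlebody, so
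$Z$ is nowhere dense~\cite{Masur}. If neither fixed lamination of a
pseudo-Anosov map $\psi$ lies in $Z$, then regluing by high powers of $\psi$
gives splittings of arbitrarily large distance~\cite{Hempel},
\cite[Lemma~2.1]{MMS}.

The Torelli group contains a pseudo-Anosov map $\psi_0$~\cite{ThurstonPA}.
Attracting laminations of pseudo-Anosov maps are dense, so we can choose such
a map $g$ whose attracting lamination is outside $Z$ and is not fixed by
$\psi_0$. Then $\psi=g^n\psi_0g^{-n}$ has the required property for large
$n$.
\end{proof}

\section{The two restrictions}\label{sec:Necessary}

\begin{lemma}\label{lemma:Parity}
If $F\subset M$ is dual to $\alpha$ and all curves of $\partial F$ are
essential in $\partial M$, then $\chi(F)$ is congruent modulo two to the
right side of~\eqref{eq:Parity}.
\end{lemma}

\begin{proof}
We have $\chi(F)\equiv|\partial F|$. Put $\beta=\Lambda\alpha$. The number of
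curves on the $i^{th}$ torus is odd exactly when $(\alpha_i,\beta_i)$ is
non-zero modulo two, so it is congruent to
$\alpha_i+\beta_i+\alpha_i\beta_i$. Finally $\sum_i\alpha_i\beta_i$ is even,
because $\Lambda$ is symmetric with zero diagonal.
\end{proof}

We use two facts about a compact, oriented, irreducible three-manifold with
non-empty toral boundary. First, every non-zero integral class pulls back, in
some finite cover, to the closed cone on a fibered face. This is Agol's
theorem~\cite[Theorem~5.1]{Agol}, whose hypothesis holds virtually by work of
Wise and Przytycki--Wise; see~\cite{AFW}. Second, pulling back to a cover of
degree $d$ multiplies the Thurston norm by
$d$~\cite[Corollary~6.13]{Gabai}.

\vskip.2cm
\noindent{\bf Proof of Theorem~\ref{thm:Necessary}.}
In a norm-minimizing surface we may cap off the inessential boundary curves.
We may then discard spheres and disks, which are null-homologous because
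$x_L$ is a norm. Lemma~\ref{lemma:Parity} now gives~\eqref{eq:Parity}.

The Thurston norm of a connected sum is the sum of the norms of the summands,
so for admissibility we may assume that $M$ is irreducible. Let $\sigma$ be a
maximal cone and $\alpha$ an integral class in its interior. Choose a cover
$\pi\colon\widetilde M\to M$, of degree $d$, such that $\pi^*\alpha$ lies in
the closed cone $\widetilde\sigma$ on a fibered face. Let $\widetilde p$ be
the linear function which agrees with the norm on $\widetilde\sigma$. The
function $\beta\mapsto d\,x_L(\beta)-\widetilde p(\pi^*\beta)$ is linear and
non-negative on $\sigma$, and vanishes at $\alpha$. Hence it vanishes on
$\sigma$, which means that $\pi^*\sigma\subset\widetilde\sigma$.

Suppose that $r_i(\sigma)=\R^2$, and let $\widetilde T$ be a lift of the
$i^{th}$ boundary torus. Then $\widetilde\sigma$ maps onto
$H^1(\widetilde T;\R)$, and by convexity so does its interior. The kernel of
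the restriction map is a rational subspace, so it contains a rational class
interior to $\widetilde\sigma$. This class is fibered. But a fibration over
the circle restricts to a fibration of each boundary torus, a contradiction.
\qed

\section{Walls in a torus}\label{sec:Walls}

From now until the end of Section~\ref{sec:Norm}, fix $\Lambda$ and the fan
$\Fan$ of a rational norm, and assume that $\Fan$ is $\Lambda$-admissible.
List the rays as $\pm v_1,\dots,\pm v_k$.

Let $\T=(\R^\ell)^*/(\Z^\ell)^*$, so that $H^1(\T;\Z)=\Z^\ell$. Each $v_j$
defines a homomorphism $\T\to\R/\Z$ with connected fibers. Choose a fiber
$W_j$ over a rational point, and coorient it by $v_j$. We choose these
\emph{walls} to have normal crossings. Since the $v_j$ span $\R^\ell$, the
walls divide $\T$ into cells which lift to bounded convex polytopes. We call
the cells of codimension zero, one and two \emph{chambers}, \emph{panels} and
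\emph{ridges}.

Let $G$ be the directed graph with a vertex for each chamber and an edge for
each panel. For a panel $e\subset W_j$, put $v_e=v_j$, and let $a_e$ be the
fraction of the volume of $W_j$ which lies in $e$. The $a_e$ are positive
rational numbers. A small loop around a ridge gives a cycle of length four in
$G$, which we call a \emph{square}. By general position, the squares generate
the kernel of $H_1(G)\to H_1(\T)$.

For a maximal cone $\sigma$, let $\alpha_\sigma$ be the sum of its rays.
Define a cochain $c^\sigma$ on $G$ by setting $c^\sigma_e=\pm1$ if
$\pm v_e\in\sigma$, and $c^\sigma_e=0$ otherwise.

\begin{lemma}\label{lemma:Flux}
If a cochain $c$ on $G$ is cohomologous to $c^\sigma$, then for every
$p\in(\R^\ell)^*$,
$$\sum_e c_e\,a_e\,p(v_e)=p(\alpha_\sigma).$$
\end{lemma}

\begin{proof}
Regard $p$ as a constant vector field on $\T$, which we give volume one. Its
flux through $W_j$ is $p(v_j)$, so its flux through $e$ is $a_ep(v_e)$. The
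total flux out of each chamber is zero. Hence the left side depends only on
the cohomology class of $c$. For $c=c^\sigma$ the identity holds because
$\sum_{e\subset W_j}a_e=1$.
\end{proof}

\begin{lemma}\label{lemma:Connected}
If $\Fan$ is smooth, the edges with $c^\sigma_e=0$ form a connected spanning
subgraph of $G$.
\end{lemma}

\begin{proof}
The rays of $\sigma$ give an isomorphism $\T\cong(\R/\Z)^\ell$. The
complement of the corresponding walls is therefore an open cube, which is
connected.
\end{proof}

\section{Construction of the links}\label{sec:Construction}

Consider cooriented surfaces $S_1,\dots,S_k$ in general position in an
oriented three-manifold. Cutting them along their double curves gives the
\emph{faces}, and the components of the complement of their union are the
\emph{regions}. If $S_j=f^{-1}(W_j)$ for a map $f$ to $\T$ transverse to all
cells, then faces are labelled by panels and regions by chambers. We keep
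these labels through the modifications below.

\subsection{A link containing the pattern}

\begin{prop}\label{prop:Pattern}
There is a link with linking matrix $\Lambda$ whose exterior contains
surfaces $S_j$ in general position, dual to the $v_j$, such that:
\begin{enumerate}
\item Faces correspond bijectively to panels, and regions to chambers,
respecting adjacency and coorientations.
\item Each boundary torus has a flat metric in which all curves of the
$\partial S_j$ are geodesics.
\end{enumerate}
\end{prop}

\begin{proof}
Start with the exterior of a link in $S^3$ with linking matrix $\Lambda$.
Choose a map $f$ from it to $\T$ which induces the identity on $H^1$, is
affine on each boundary torus, and is transverse to all cells, both in the
interior and on the boundary. When $\Lambda=\Lambda_H$, start instead with
the disjoint union of $\ell/2$ Hopf link exteriors $T^2\times I$. On each of
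them let $f$ be the projection to $T^2$ followed by a generic affine map,
chosen so that the meridians go to the standard basis of $H_1(\T)$.

For each ridge, add a disjoint copy of $S^2\times S^1$. Map it to $\T$ by
projecting to $S^2$ and then flattening $S^2$ onto a small disk transverse to
the ridge. The preimage of the walls is the product of two great circles with
$S^1$. Now put $S_j=f^{-1}(W_j)$. Every ridge labels some double curve, and
every panel labels some face.

Suppose that two faces have the same label. Remove a small ball centered at
an interior point of each. Identify the two boundary spheres, reversing
orientation and matching the positive hemispheres. This joins the two faces.
Repeat until each panel labels exactly one face, and call the resulting
manifold $M_1$.

Each side of a face now borders a single region. If two facets of a chamber
share a ridge, the corresponding sides border the same region, as one sees
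near a double curve labelled by that ridge. The facets of a convex polytope
of dimension at least two are connected through ridges, and every region
borders some face. So each chamber labels exactly one region. This gives (1),
and shows that $M_1$ is connected. It is the exterior of a link in a
connected sum $Y_1$ of copies of $S^2\times S^1$.

It remains to remove $H_1(Y_1)$. A loop in $M_1$ traces a cycle in $G$, and so
gives a class in $H_1(\T)$ whose pairing with $v_j$ is the intersection
number of the loop with $S_j$. This defines a homomorphism
$H_1(M_1)\to H_1(\T)$, which is an isomorphism on the span of the meridians.
Its kernel $H$ therefore maps isomorphically to $H_1(Y_1)$.

We claim that $H$ is generated by loops lying in regions. The cycle in $G$
traced by an element of $H$ is a sum of squares, and each square is traced by
a small null-homotopic loop around a double curve. Subtracting these loops,
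we obtain a one-cycle whose algebraic intersection with every face is zero.
Since faces are connected, its intersection points can be cancelled in pairs
without changing its homology class. This proves the claim.

Given a loop in a region and an adjacent face, attach a tube to the face
along an arc which follows the loop. The inside of the tube belongs to the
region on the other side of the face, so that region now carries the homology
class of the loop. Both regions stay connected and still carry the classes
that they carried before. As $G$ is connected, finitely many such steps make
a single region carry all of $H$.

Choose disjoint knots in this region representing a basis of $H$, and perform
integral surgery on them. They also represent a basis of $H_1(Y_1)$, so the
ambient manifold becomes a homology sphere. The surfaces are untouched, and
$S_j$ still meets the original meridian and longitude of $K_i$ in the numbers
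$r_i(v_j)$. Thus $S_j$ is dual to $v_j$, and since the $v_j$ span $\R^\ell$,
the linking matrix is $\Lambda$.
\end{proof}

\subsection{A neighborhood of the surfaces}

Let $X$ be the union of the $S_j$ and the boundary tori, and let $N$ be a
regular neighborhood of $X$. Let $Q$ be the closure of the complement of $N$;
it has one component for each chamber.

Decompose $N$ into a neighborhood $N_0$ of the double curves and the boundary
tori, together with a \emph{plate} $F_e\times I$ for each face $F_e$. The
plates are attached to $N_0$ along the union $A$ of the annuli
$\partial F_e\times I$. The triple points divide the double curves into arcs
and circles. Choose a meridian disk of $N_0$ across each arc, and let $D$ be
the union of these disks. Cutting $N_0$ along $D$ leaves three kinds of
pieces:
\begin{itemize}
\item a ball around each triple point;
\item a solid torus around each double circle without triple points;
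\item a collar $T^2\times I$ of each boundary torus.
\end{itemize}

Let $d_e$ be the number of arcs in which $\partial D$ crosses
$\partial F_e\times I$, and define the \emph{weight} of $e$ to be
$$w_e=\tfrac12 d_e-\chi(F_e).$$
The surface $S_j$ meets the balls in disks, the solid tori and collars in
annuli, and $D$ in $\frac12\sum_{e\subset W_j}d_e$ arcs. So if $\tau_j$ is
the number of triple points on $S_j$, then
\begin{equation}\label{eq:EulerS}
-\chi(S_j)=\sum_{e\subset W_j}w_e-\tau_j .
\end{equation}

\begin{lemma}\label{lemma:Even}
When $\Lambda=\Lambda_H$, there are no triple points and all weights are even
integers.
\end{lemma}

\begin{proof}
At the start of the construction there are no triple points, and every face
is an annulus with $d_e=0$ or a rectangle with $d_e=2$. Such faces have
weight zero. Joining two faces or attaching a tube increases the total weight
by two and creates no triple point.
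\end{proof}

\subsection{Completing the construction}\label{subsec:Complete}

Everything so far depends only on $\Fan$ and $\Lambda$. The last two steps
depend on the norm $x$ to be realized.

First, add $g_e\geq2$ small handles to each face $F_e$. This increases $w_e$
by $2g_e$ and leaves $N_0$, $A$ and $D$ alone. The $g_e$ are chosen in
Section~\ref{sec:Norm}, always in such a way that
\begin{equation}\label{eq:Target}
-\chi(S_j)=x(v_j)\qquad\text{for all $j$.}
\end{equation}
Second, apply Lemma~\ref{lemma:Distance} to each component of $Q$, with
$B=\max_\sigma x(\alpha_\sigma)$. The ambient manifold is still a homology
sphere, and the surfaces show as before that the linking matrix is $\Lambda$.

Call the resulting link $L$ and its exterior $M=N\cup Q$. No component of
$S_j$ is a sphere or a disk, so $x_L(v_j)\leq x(v_j)$. Since $x$ is linear on
the cones of $\Fan$, it follows that
\begin{equation}\label{eq:Upper}
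x_L\leq x .
\end{equation}

\section{Surfaces in the exterior}\label{sec:Surfaces}

\subsection{Standard position}

\begin{lemma}\label{lemma:Incompressible}
The manifold $N$ is aspherical, and $\partial Q$ is incompressible in $N$.
\end{lemma}

\begin{proof}
We put a piecewise Euclidean metric on $X$. Use the flat metrics on the
boundary tori, and give each double arc or circle length one. Give each face
a flat metric with cone angles greater than $2\pi$ and with geodesic boundary
of the required lengths; in particular its corners have angle $\pi$. Such a
metric is obtained from a large closed flat cone surface of the right genus
by cutting slits and attaching cylinders along them.

Away from the interiors of the faces and of the pieces of the tori, the link
of a point of $X$ is one of the following graphs:
\begin{itemize}
\item two vertices joined by three or four edges of length $\pi$;
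\item the one-skeleton of an octahedron, with edges of length $\pi$;
\item a circle of length $2\pi$, two antipodal pairs of points of which are
joined to a central vertex by edges of length $\pi$.
\end{itemize}
Each has girth at least $2\pi$, so $X$ is non-positively curved and hence
aspherical~\cite[Chapters~II.4, II.5]{BH}.

The retraction $N\to X$ restricts to a locally injective map on $\partial Q$.
In the three cases above, the link of a point of $\partial Q$ maps to a pair
of edges, a triangle, or a pair of adjacent spokes together with the short
arc between them. A path in the link which leaves this cycle and returns to
it at another point has length at least $\pi$. So $\partial Q\to X$ is a
local isometry, and is injective on the fundamental group of each
component~\cite[Proposition~II.4.14]{BH}.
\end{proof}

A surface in $M$ is \emph{standard} if it is disjoint from $Q$, meets $D$ in
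arcs, and meets each plate in finitely many \emph{sheets} $F_e\times\{t\}$.

\begin{lemma}\label{lemma:Standard}
Each class $\alpha_\sigma$ has a standard norm-minimizing representative.
\end{lemma}

\begin{proof}
Choose a norm-minimizing surface $F$ which meets $\partial Q$ transversely in
as few curves as possible. By~\eqref{eq:Upper}, $\chi_-(F)\leq B$. Compress
$F\cap Q$ inside $Q$ as far as possible, and discard closed components. Every
curve of $F\cap\partial Q$ is essential in $\partial Q$, since otherwise
surgery along an innermost one would remove it. As $\partial Q$ is
incompressible on both sides, none of the pieces of $F$ adjacent to these
curves is a disk. Hence each component of $F\cap Q$ has Euler characteristic
between $-B$ and $0$, and so is boundary-parallel. Pushing it out of $Q$
would reduce the number of curves. Thus $F$ misses $Q$.

Among the norm-minimizing surfaces which miss $Q$, now choose $F$ to meet $A$
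in as few curves as possible. Compress inside the plates and discard closed
components. As before, the curves of $F\cap A$ are cores of the annuli. A
connected incompressible surface in $F_e\times I$ with such a boundary is
parallel to a sheet, or is an annulus parallel into
$A$~\cite[Proposition~3.1]{Waldhausen}. The second possibility contradicts
minimality. So after an isotopy $F$ meets the plates in sheets. Finally,
remove the circles of $F\cap D$ by surgery.
\end{proof}

\begin{lemma}\label{lemma:Hyperbolic}
If $x_L$ is a norm, then $L$ is hyperbolic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:Incompressible} and the Poincar\'e conjecture, $N$ is
irreducible. So is $Q$, and they are glued along an incompressible surface.
Hence $M$ is irreducible. For an incompressible torus, the surgeries in the
preceding proof can therefore be replaced by isotopies, and the torus can be
made standard. It contains no sheet, since faces have genus at least two. So
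it misses $A\cup D$, and lies in a ball, a solid torus or a collar. It is
therefore boundary-parallel.

On a Seifert fibered link exterior, the norm vanishes on every class which
vanishes on the fiber. Since $\ell\geq2$, the manifold $M$ is not Seifert
fibered. It is hyperbolic by Thurston's hyperbolization theorem
(see~\cite{AFW}).
\end{proof}

\subsection{Counting sheets}

Fix a maximal cone $\sigma$ and a standard norm-minimizing surface $F$ dual
to $\alpha_\sigma$. Let $b_e$ be the number of its sheets in $F_e\times I$,
and $c_e$ their signed count. A sheet with sign $\pm$ is \emph{regular} if
$\pm v_e\in\sigma$. Let $m$ be the total number of sheets which are not
regular. Put
$$a=\min_e a_e,\qquad n=\max_e\,(d_e+|\partial F_e|).$$
These two constants depend only on $\Fan$ and $\Lambda$. The disks $D$ cut
the boundary of any sheet into at most $n$ pieces.

\begin{lemma}\label{lemma:Calibrate}
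The cochain $c$ is cohomologous to $c^\sigma$, and
$$\sum_e b_e\,a_e\,x(v_e)\geq x(\alpha_\sigma)+a\,\delta(x)\,m.$$
\end{lemma}

\begin{proof}
Embed $G$ in $M$ with a vertex in each component of $Q$, so that the edge $e$
leaves $Q$ only to cross $F_e\times I$ once. On cycles of $G$, both $c$ and
$c^\sigma$ compute $\alpha_\sigma$. This proves the first claim. By
Lemma~\ref{lemma:Flux} with $p=p_\sigma$,
$$\sum_e b_ea_ex(v_e)-x(\alpha_\sigma)
=\sum_e a_e\bigl(b_ex(v_e)-c_ep_\sigma(v_e)\bigr).$$
A sheet with sign $\pm$ contributes
$a_e\bigl(x(\pm v_e)-p_\sigma(\pm v_e)\bigr)$ to the right side. This is zero
for a regular sheet, and at least $a\,\delta(x)$ for any other.
\end{proof}

The next lemma is the only place where admissibility is used.

\begin{lemma}\label{lemma:Collar}
At most $nm$ of the curves in which $F$ meets the inner boundaries of the
collars are null-homotopic in the collars.
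\end{lemma}

\begin{proof}
It suffices to show that a curve $\gamma$ which runs only along regular
sheets is essential. Project $\gamma$ to the boundary torus $T$ of its
collar. We obtain a closed path made of segments of the geodesics
$\partial(\pm S_j)$ with $\pm v_j\in\sigma$, each traversed in its positive
direction.

The image of $\sigma$ in $H^1(T;\R)$ is a convex cone other than the whole
plane, so it lies in a closed half-plane. By Poincar\'e duality, there is a
non-zero constant one-form $\eta$ on $T$ which is non-negative on all these
directions. If $\gamma$ were null-homotopic, then $\int_\gamma\eta=0$, and
the path would use only geodesics tangent to $\ker\eta$. These are parallel,
hence disjoint. The path would then run around a single closed geodesic in
one direction, and so would not be null-homotopic.
\end{proof}

\begin{lemma}\label{lemma:Euler}
Let $q$ be the total number of curves in which $F$ meets the boundaries of
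the balls around the triple points. Then
$$x_L(\alpha_\sigma)\geq\sum_e b_ew_e-q-nm.$$
\end{lemma}

\begin{proof}
Let $F'$ be the union of the components of $F$ which contain a sheet, so that
$x_L(\alpha_\sigma)\geq-\chi(F')$. Cut $F'$ along $A$ and $D$. The sheets
contribute $\sum b_e\chi(F_e)$ to $\chi(F')$, and the arcs in $D$ contribute
$-\frac12\sum b_ed_e$. The pieces in the balls contribute at most $q$. The
pieces in the solid tori contribute at most zero, as their boundary curves
are longitudes. A piece in a collar has positive Euler characteristic only if
it is a disk with boundary on the inner side. By Lemma~\ref{lemma:Collar},
there are at most $nm$ of those.
\end{proof}

\section{Calculation of the norm}\label{sec:Norm}

To prove that $x_L=x$, it is enough to show that
\begin{equation}\label{eq:Lower}
x_L(\alpha_\sigma)\geq x(\alpha_\sigma)
\end{equation}
for each maximal cone $\sigma$. Indeed, $x-x_L$ is concave on $\sigma$ and is
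non-negative by~\eqref{eq:Upper}. If it vanishes at the interior point
$\alpha_\sigma$, it vanishes throughout $\sigma$.

\vskip.2cm
\noindent{\bf Proof of Theorem~\ref{thm:Smooth}.}
By Theorem~\ref{thm:Necessary} and Lemma~\ref{lemma:Round}, we need only
prove the assertion about $C$. Let $x$ have fan $\Fan$ and the parity of
$\Lambda$. A cone containing $v_j$ does not contain $-v_j$, so
$2x(v_j)\geq\delta(x)$.

Let $\chi_j$ be the Euler characteristic of $S_j$ before the handles of
Subsection~\ref{subsec:Complete} are added. By Lemma~\ref{lemma:Parity},
$h_j=\frac12(x(v_j)+\chi_j)$ is an integer. Choose integers $g_e$, for
$e\subset W_j$, with sum $h_j$ and with $|g_e-a_eh_j|\leq1$. If $\delta(x)$
is large enough, all $g_e$ are at least two. Then~\eqref{eq:Target} holds,
and the new weights satisfy
$$w_e\geq a_ex(v_e)-C_1$$
for a constant $C_1\geq0$ depending only on $\Fan$ and $\Lambda$. Fix
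$\sigma$ and $F$ as in Section~\ref{sec:Surfaces}. By
Lemma~\ref{lemma:Calibrate}, $c-c^\sigma$ is the coboundary of a function
$\phi$ on the vertices of $G$. Over an edge with $c^\sigma_e=0$ no sheet is
regular, so Lemma~\ref{lemma:Connected} gives
\begin{equation}\label{eq:Oscillation}
\max\phi-\min\phi\leq m.
\end{equation}

Suppose first that $m\geq1$. By~\eqref{eq:Oscillation}, $|c_e|\leq1+m$, and
so $b_e\leq|c_e|+2m\leq4m$ for every $e$. Also $q\leq n\sum b_e$. Writing $E$
for the number of panels, Lemmas~\ref{lemma:Calibrate} and~\ref{lemma:Euler}
give
$$x_L(\alpha_\sigma)\geq x(\alpha_\sigma)
+m\bigl(a\,\delta(x)-4E(C_1+n)-n\bigr).$$
This implies~\eqref{eq:Lower} once $\delta(x)$ exceeds a constant depending
only on $\Fan$ and $\Lambda$.

Suppose now that $m=0$. Then $c=c^\sigma$ and $b_e=|c^\sigma_e|$. Let $J$ be
the set of $j$ with $\pm v_j\in\sigma$. The surface $F$ has exactly one sheet
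for each face of each $S_j$ with $j\in J$, and no others. It meets the
boundary of each disk of $D$ in zero, two or four points. In the last case
the signs of the points are $+,+,-,-$ in cyclic order, so there is only one
way to join them by disjoint oriented arcs.

Consider a triple point which lies on exactly $\nu\leq3$ of the surfaces
$S_j$ with $j\in J$. By what we have just said, $F$ meets the boundary of its
ball in the oriented resolution of $\nu$ coordinate great circles. This
resolution has $\nu$ components; for $\nu=3$ they are two triangles and a
hexagon. Hence $q=\sum_{j\in J}\tau_j$. By Lemma~\ref{lemma:Euler} and
Equations~\eqref{eq:EulerS} and~\eqref{eq:Target},
$$x_L(\alpha_\sigma)\geq\sum_{j\in J}\Bigl(\sum_{e\subset W_j}w_e-\tau_j\Bigr)
=\sum_{j\in J}x(v_j)=x(\alpha_\sigma).$$
Thus $x_L=x$, and $L$ is hyperbolic by Lemma~\ref{lemma:Hyperbolic}.
\qed

\vskip.2cm
\noindent{\bf Proof of Theorem~\ref{thm:Hopf}.}
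Necessity is part of Theorem~\ref{thm:Necessary}. For sufficiency, replace
$x$ by a large multiple for which every $a_ex(v_e)$ is an even integer and
$a\,\delta(x)\geq n$. By Lemma~\ref{lemma:Even}, if the multiple is large
enough we can choose the $g_e\geq2$ so that $w_e=a_ex(v_e)$ for all $e$.
There are no triple points, so~\eqref{eq:Target} follows
from~\eqref{eq:EulerS}, and $q=0$. Lemmas~\ref{lemma:Calibrate}
and~\ref{lemma:Euler} give
$$x_L(\alpha_\sigma)\geq x(\alpha_\sigma)+m\bigl(a\,\delta(x)-n\bigr)
\geq x(\alpha_\sigma).$$
So $x_L=x$, and $L$ is hyperbolic by Lemma~\ref{lemma:Hyperbolic}.
\qed

\section{Examples and consequences}\label{sec:Examples}

When $\ell=2$, or when $\Lambda=0$, the fan of every rational norm is
admissible. A fan whose cones lie in coordinate orthants is admissible for
every $\Lambda$, since $\alpha_i$ does not change sign on any cone.

If the $i^{th}$ row of $\Lambda$ is non-zero, then $r_i$ is surjective. The
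condition on $r_i$ then says that the codimension two subspace $\ker r_i$
misses the interior of every maximal cone. For instance, let $\ell=3$ and let
all linking numbers equal one. Choose a basis $u_1,u_2,u_3$ of $\Z^3$ whose
sum is $(0,1,-1)\in\ker r_1$. The octahedral fan with rays $\pm u_j$ is
smooth. It does not occur for these linking numbers, although by
Theorem~\ref{thm:Smooth} it does occur when they all vanish.

\vskip.2cm
\noindent{\bf Proof of Corollary~\ref{cor:Faces}.}
Choose $s$ components in the first set whose vectors of linking numbers with
the second set are independent. The corresponding maps $r_i$ combine to give
a surjection $\R^\ell\to(\R^2)^s$. By Theorem~\ref{thm:Necessary}, the image
of each maximal cone lies in a product of $s$ half-planes, so it has standard
Gaussian measure at most $2^{-s}$. These images cover $(\R^2)^s$.
\qed

\vskip.2cm
\noindent{\bf Proof of Corollary~\ref{cor:Forbidden}.}
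Suppose that $x_L=t\max_i|\alpha_i|$ with $t>0$. This norm takes the value
$t$ on two standard basis vectors and on their sum, so $t$ is even
by~\eqref{eq:Parity}. Applying~\eqref{eq:Parity} to each basis vector, we see
that every row of $\Lambda$ has odd sum. In particular $r_1$ is surjective.

Choose $j\neq1$ with $|\Lambda_{1j}|$ minimal, and set $\alpha_j=1$. If
$\Lambda_{1j}\neq0$, choose two further indices $i\neq1,j$, and for each of
them set $\alpha_i=-\Lambda_{1j}/(2\Lambda_{1i})$. Let all remaining
coordinates be zero. Then $r_1(\alpha)=0$. But $\alpha$ has a unique
coordinate of largest absolute value, so it is interior to a maximal cone.
This contradicts Theorem~\ref{thm:Necessary}.

Suppose next that $x_L$ is linearly isometric to the second norm. Its dual
ball has vertices $\pm p_0,\dots,\pm p_\ell$, and up to scale the only linear
relation among the $p_i$ is $p_0=p_1+p_2$. These vertices are
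integral~\cite{Thurston}, and each is congruent modulo two to the linear form
on the right side of~\eqref{eq:Parity}. The relation forces this form to be
zero modulo two. So again the row sums of $\Lambda$ are odd, and $V=\ker r_1$
has dimension $\ell-2$.

The norm $x_L|_V$ has at least $\ell-2$ opposite pairs of dual vertices.
Since $V$ misses the interior of every maximal cone, each of these vertices
is the restriction of at least two of the $\pm p_i$. We obtain $\ell-2$
functions $p_i\pm p_j$ which vanish on $V$, indexed by disjoint pairs
$\{i,j\}$. A non-trivial combination of them involves an even number of the
$p_i$, whereas the only relation involves three. So they are linearly
independent. As $V$ has codimension two, this gives $\ell\leq4$.
\qed

\vskip.2cm
\noindent{\bf Proof of Corollary~\ref{cor:Dense}.}
Approximate the given norm by a rational one, and add a small rational
multiple of $\sum_i|\alpha_i|$. The cones of the resulting fan lie in
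orthants. A rational fan can be made smooth by finitely many star
subdivisions~\cite[Section~11.1]{CLS}. No cone contains both $u$ and $-u$, so
we can subdivide at the two simultaneously. Such a pair of subdivisions is
realized by pulling the corresponding two points of the unit sphere slightly
outward. We obtain a nearby rational norm whose fan is smooth and
$\Lambda$-admissible. Now apply Lemma~\ref{lemma:Round} and
Theorem~\ref{thm:Smooth}.
\qed

\end{document}
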